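\documentclass[pra,twocolumn,floatfix,amsfonts]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cP}{{\cal P}}

\begin{document}

\title{Optimal scaling of the key rate of the Bennett-Brassard 1984
protocol up to its entanglement threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It is shown that the optimal key rate of the entanglement-based
Bennett-Brassard (BB84) protocol under general coherent attacks lies between
$[1-h(2Q)]/60$ and $1-h(2Q)$ for every qubit error rate $Q$ below $25\%$.
Here $h$ is the binary entropy, and arbitrary local operations with two-way
public communication are allowed. Hence the rate vanishes exactly
quadratically at the threshold. We also prove that at $Q=1/4-\epsilon$ an
$\ell$-bit key with security parameter $\eta$ requires, and can be obtained
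from, a number of qubit pairs of order $[\ell+\log(1/\eta)]/\epsilon^2$.
At small error rates the bound $1-h(2Q)$ is attained up to terms of order
$Q^2\log(1/Q)$.
\end{abstract}

\maketitle

\section{Introduction}

In quantum key distribution two users, Alice and Bob, infer from the noise in
their data how much secrecy an eavesdropper, Eve, has left them. In the BB84
protocol \cite{BB84} this noise is summarized by one number, the quantum bit
error rate (QBER) $Q$. The protocol has an entanglement-based version, in
which the users purify noisy qubit pairs before they measure the key
\cite{LC,SP}.

The largest tolerable QBER is now well understood. Nikolopoulos and Alber
\cite{NA} showed that, under general coherent attacks, the QBER certifies
entanglement precisely for $Q<1/4$ or $Q>3/4$. Entanglement is necessary for
a key \cite{CLL}, and purification \cite{BBPSSW,BDSW,DEJ} makes it
sufficient. If only classical processing of the sifted bits is allowed, the
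threshold is Chau's value of $20\%$ \cite{GL,Chau}, which was recently proved
optimal \cite{SBE,MS,Shi}. The value $25\%$ is recovered by reading the key
in a third basis \cite{Sun}, or by parity checks on two qubits per user
\cite{Shi}.

These results decide whether the key rate is positive, but not how large it
is. The optimal rate below threshold is listed as an open problem in
Ref.~\cite{Shi}. The relative entropy of entanglement \cite{VPRK,HHHO} bounds
it from above by
\be
U(Q)=1-h(2Q),
\ee
where $h$ is the binary entropy and $\log$ is to base two. At
$Q=1/4-\epsilon$ this bound is of order $\epsilon^2$. The standard
achievability arguments give much less. The blocks of Ref.~\cite{Shi} pass
their checks with a probability exponentially small in $1/\epsilon$. Near
threshold, each round of the recurrence method of Ref.~\cite{BBPSSW} keeps
$5/18$ of the pairs and multiplies the excess of the fidelity over $1/2$ by
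$6/5$, which corresponds to a rate of about $\epsilon^{7}$. Better protocols
are known \cite{Deh,VV,HDD,Abd}, but we know of no lower bound that has been
shown to follow $U(Q)$ up to the threshold.

In this paper we determine the optimal rate to within a constant factor for
all $Q<1/4$. As a main result, it is proved that the rate is of exact order
$\epsilon^2$, and that of order $[\ell+\log(1/\eta)]/\epsilon^2$ pairs are
necessary and sufficient for $\ell$ key bits with security parameter $\eta$
against coherent attacks. This contains the criterion of Ref.~\cite{NA} and
makes it quantitative. We also show that $U(Q)$ is the optimal rate to first
order at small $Q$.

Our protocols are assembled from known steps. The recurrence step is that of
Ref.~\cite{DEJ}, the freedom to choose its basis was exploited in
Refs.~\cite{Deh,Abd}, and the weights after many steps appear in
Ref.~\cite{RA}. That the third basis is advantageous was noticed in
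Refs.~\cite{BA,Sun}. At small $Q$ we use the idea of Refs.~\cite{VV,HDD} of
measuring a parity destructively whenever it is unbiased. What is new is the
proof that these steps match the upper bound for all states compatible with
the BB84 statistics.

Section~\ref{basics} fixes the model and recalls the standard tools. The
results are stated and proved in Sec.~\ref{main}, and their scope is
discussed in Sec.~\ref{conclusions}.

\section{Basic facts about the entanglement-based protocol}
\label{basics}

Alice and Bob hold $N$ qubit pairs. Eve may have prepared them in any joint
state and may keep its purification, which covers all coherent attacks. The
users apply local operations and authenticated classical communication
(LOCC), including any tests they wish, and either abort or output two strings
of $\ell$ bits. Let $\omega$ be the unnormalized state of the strings and of
Eve, who also holds the transcript, when they do not abort. Let $\kappa_\ell$
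describe two equal, uniformly random strings. The protocol is
{\em $\eta$-secure} if, for every initial state,
\be
\tfrac12\|\omega-\kappa_\ell\otimes\omega_E\|_1\le\eta .
\ee

The QBER of a pair is the average $(e_x+e_z)/2$ of its error rates in the $X$
and $Z$ bases. An $\eta$-secure protocol {\em tolerates} $Q$ if it aborts
with probability at most $\eta$ on independent copies of any two-qubit state
with QBER at most $Q$. We write $N(Q,\ell,\eta)$ for the least number of
pairs that such a protocol needs. The optimal key rate $K(Q)$ is the supremum
of the rates $\ell/N$ attainable with $N\to\infty$ and $\eta\to0$. Test pairs
are counted in $N$.

Let $\ket{\Phi^+}=(\ket{00}+\ket{11})/\sqrt2$. We label the Bell state
$(\openone\otimes\sigma)\ket{\Phi^+}$ by the Pauli operator $\sigma$, and
denote the weights of $\openone,X,Y,Z$ by
$\lambda=(\lambda_0,\lambda_x,\lambda_y,\lambda_z)$. The weight $\lambda_0$
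is the fidelity. The error rates in the three bases are
$e_x=\lambda_y+\lambda_z$, $e_y=\lambda_x+\lambda_z$ and
$e_z=\lambda_x+\lambda_y$. It is convenient to put
\be
a=\lambda_0+\lambda_y,\quad b=1-a,\quad c=\lambda_0-\lambda_y,\quad d=a-b .
\ee
Then $b=e_y$ and $c=1-e_x-e_z$. So the BB84 statistics fix $c$ and leave
$\lambda_y$ to Eve. The weights with QBER at most $Q$ form the compact set
\be
\cP_Q=\{\lambda:\ c\ge 1-2Q\}.
\ee
We write $\cD(\lambda)$ for the two-way distillable entanglement of the
Bell-diagonal state with weights $\lambda$. Four standard tools will be used.

{\em Twirling} \cite{BDSW}. If both users apply the same random Pauli
operator to each pair, independently from pair to pair, their state becomes
a mixture of products of Bell states. It is then described by a random string
of labels. Bilateral Clifford gates permute the labels $X,Y,Z$ at will. Any
pair of fidelity at least $F\ge1/2$ can be converted into the Werner state
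$(F,\frac{1-F}3,\frac{1-F}3,\frac{1-F}3)$, whose distillable entanglement we
call $W(F)$.

{\em Security from fidelity} \cite{LC}. Let a protocol end by measuring
$\ell$ pairs in the $Z$ basis. Its {\em failure probability} $\beta$ is the
probability that it does not abort and that these pairs would fail a
projection onto $\ket{\Phi^+}^{\otimes\ell}$. The purified accepted state is
then within trace distance $\sqrt\beta$ of its projection, which gives an
ideal key. Replacing Eve's marginal by the true one costs another
$\sqrt\beta$. Thus the protocol is $2\sqrt\beta$-secure if $\beta$ bounds the
failure probability for all inputs.

{\em Hashing} \cite{BDSW}. Suppose that the label string of $m$ pairs lies in
a known set of size at most $2^k$, except with probability $\beta$. Then
$k+j$ rounds of random hashing leave $m-k-j$ perfect pairs, except with
probability $\beta+2^{-j}$. In particular $\cD(\lambda)\ge1-H(\lambda)$,
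where $H$ is the Shannon entropy.

{\em Recurrence} \cite{BBPSSW,DEJ}. Write Bell states as
$(\openone\otimes X^xZ^z)\ket{\Phi^+}$. By a bilateral Clifford gate we
assign the bits $(x,z)=(0,0),(0,1),(1,0),(1,1)$ to the weights
$\lambda_0,\lambda_y,\lambda_x,\lambda_z$, in this order. A bilateral
controlled-NOT on two pairs, followed by a measurement of the target pair,
reveals $x_1\oplus x_2$. If this is zero the control pair is kept, with label
$(x_1,z_1\oplus z_2)$. The step succeeds with probability
$P=a^2+b^2\ge1/2$ and gives
\begin{align}
\lambda_0'&=(\lambda_0^2+\lambda_y^2)/P, &
\lambda_y'&=2\lambda_0\lambda_y/P,\nonumber\\
\lambda_x'&=(\lambda_x^2+\lambda_z^2)/P, &
\lambda_z'&=2\lambda_x\lambda_z/P .
\label{step}
\end{align}
Its yield per input pair is $P/2$.

\section{Key rate and threshold disturbance of the BB84 protocol}
\label{main}

In this section we establish three results. First, for all $0\le Q<1/4$,
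\be
\tfrac1{60}\,U(Q)\le K(Q)\le U(Q).
\label{R1}
\ee
The expansion
\be
1-h\Big(\frac{1+u}2\Big)=\frac1{\ln2}\sum_{k\ge1}\frac{u^{2k}}{2k(2k-1)}
\label{series}
\ee
shows that $8\epsilon^2/\ln2\le U(1/4-\epsilon)\le16\epsilon^2$. Hence
Eq.~(\ref{R1}) says that $K$ vanishes quadratically at the threshold.

Second, there is an absolute constant $C$ such that, for
$0<\epsilon\le1/4$, $\ell\ge1$ and $0<\eta\le1/64$,
\be
\frac{\ell+\log\frac1\eta}{80\,\epsilon^2}\le
N(\tfrac14-\epsilon,\ell,\eta)\le
C\,\frac{\ell+\log\frac1\eta}{\epsilon^2}.
\label{R2}
\ee

Third, for $0<Q<1/4$,
\be
K(Q)\ge U(Q)-4Q^2\Big[\log\frac1{2Q}+5\Big].
\label{R3}
\ee
The Shor-Preskill rate \cite{SP} is $1-2h(Q)=U(Q)-2Q+O(Q^2)$. So the optimal
rate exceeds it by $2Q$ to leading order.

Error rates above $3/4$ are covered as well, since a $Y$ gate on Bob's qubits
exchanges $Q$ and $1-Q$.

\subsection{Limits imposed by Eve}

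Let Eve distribute independent copies of the Bell-diagonal state $\rho_Q$
with weights $(1-2Q,Q,0,Q)$. The state $\rho_{1/4}$ is separable \cite{BDSW},
and the relative entropy of the two states is
$S(\rho_Q\|\rho_{1/4})=U(Q)$.

We use the following one-shot form of the relative entropy bound
\cite{HHHO,WTB}. Suppose that an LOCC protocol acts on a state $\tau$ whose
purification is held by Eve, and that its output has squared fidelity at
least $1-\delta$ with an ideal $\ell$-bit key independent of Eve. Then
$(1-\delta)\ell\le S(\tau\|\tau')+1$ for every separable $\tau'$.

Take an $\eta$-secure protocol that tolerates $Q$, and let it output fixed
strings when it aborts. On $\rho_Q^{\otimes N}$ its output is within trace
distance $2\eta$ of an ideal key. Therefore
\be
(1-4\eta)\,\ell\le NU(Q)+1,
\label{conv1}
\ee
which proves the upper bound in Eq.~(\ref{R1}).

Now run the same protocol on $\rho_{1/4}^{\otimes N}$, with Eve knowing which
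product state she has sent. Given this knowledge and the transcript, the two
outputs are independent, with distributions $p$ and $q$, say. Their distance
from $\kappa_\ell$ is
\[
1-\sum_k\min(p_kq_k,2^{-\ell})\ge1-2^{-\ell/2}\sum_k\sqrt{p_kq_k}>\tfrac14 .
\]
So the protocol accepts $\rho_{1/4}^{\otimes N}$ with probability at most
$4\eta$, while it accepts $\rho_Q^{\otimes N}$ with probability at least
$1-\eta$. For $\eta\le1/64$, monotonicity of the relative entropy gives
\be
NU(Q)\ge(1-\eta)\log\frac1{4\eta}-1\ge\frac13\log\frac1\eta\ge2 .
\ee
Equation~(\ref{conv1}) now yields $\ell\le1.6\,NU(Q)$. Adding the two
estimates and using $U\le16\epsilon^2$, we obtain the lower bound in
Eq.~(\ref{R2}).

\subsection{Reduction of coherent attacks}

All our protocols begin with a twirl and a random permutation of the pairs.
Let $\beta_\lambda$ be the failure probability of the remaining steps on
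independent pairs with weights $\lambda$. The failure probability is linear
in the input. It therefore suffices to bound it for a fixed string that
contains $N_\sigma$ labels of each kind $\sigma$.

After the permutation, this string is distributed like a string of
independent labels with weights $N_\sigma/N$, conditioned on the counts being
$N_\sigma$. That event has probability at least $(N+1)^{-3}$. Hence, for
every attack,
\be
\beta\le(N+1)^3\max_\lambda\beta_\lambda .
\label{poly}
\ee

The polynomial factor would spoil Eq.~(\ref{R2}), but it can be removed by
thinning. Let the users discard each pair independently with probability
$1/2$. They abort if fewer than a prescribed number $N'$ remain, and
otherwise use the first $N'$. We claim that then
\be
\beta\le e^2\max_\lambda\beta_\lambda .
\label{thin}
\ee
To see this, let $\pi_\mu(j)=e^{-\mu}\mu^j/j!$. The function
$\sqrt\mu\,\pi_\mu(j)$ is largest at $\mu=j+1/2$. These maxima decrease with
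$j$, because $\int_{j+1/2}^{j+3/2}\ln t\,dt\le\ln(j+1)$. Thus
$\pi_\mu(j)\le(2e\mu)^{-1/2}$. Together with $m!\le e\sqrt m\,(m/e)^m$ this
gives, for $m\ge1$,
\[
\binom mk2^{-m}=\frac{m!\,e^m}{m^m}\,\pi_{m/2}(m-k)\,\pi_{m/2}(k)
\le\sqrt e\;\pi_{m/2}(k).
\]
The four counts that survive the thinning are independent binomial variables.
Their joint distribution is therefore at most $e^2$ times that of independent
Poisson variables with means $N_\sigma/2$. With Poisson counts and a random
order, the labels are independent with weights $N_\sigma/N$, whatever the
length of the string. This proves Eq.~(\ref{thin}).

For asymptotic rates, Eq.~(\ref{poly}) implies
\be
K(Q)\ge R:=\inf_{\lambda\in\cP_Q}\cD(\lambda).
\label{reduction}
\ee
Indeed, fix a small $\delta>0$. For each $\lambda\in\cP_Q$, some LOCC map
turns $k$ copies into $r\ge k(R-\delta)$ pairs whose joint fidelity exceeds
$1-\delta$. The same map does so in a neighborhood of $\lambda$. By
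compactness there are finitely many such maps and a radius $\gamma>0$ with
the following property: for each point within $\gamma$ of $\cP_Q$, one of the
maps works throughout the ball of radius $\gamma$ around that point.

The users spend $\delta N$ pairs on estimating $e_x,e_y,e_z$, and hence
$\lambda$. They abort if the estimate is farther than $\gamma$ from $\cP_Q$.
Otherwise they apply the corresponding map to $m$ blocks and twirl the
outputs. On independent pairs, except with probability exponentially small in
$N$, the estimate is accurate to $\gamma$ and at most $2\delta m$ blocks
carry an error. There are at most $2^{m[h(2\delta)+4\delta r]}$ such label
strings. Hashing with $\delta m$ additional rounds therefore gives a rate of
at least
\[
(1-\delta)\big[(R-\delta)(1-4\delta)-h(2\delta)-\delta\big],
\]
with $\beta_\lambda$ exponentially small uniformly in $\lambda$. The protocol
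tolerates $Q$, and it is secure by Eq.~(\ref{poly}). Letting $\delta\to0$
proves Eq.~(\ref{reduction}).

\subsection{Purification up to the threshold}

Consider any $\lambda$ with $c>1/2$. Then $a\ge c$ and $d\ge2c-1>0$. The step
(\ref{step}) acts simply as
\be
(a,b,c)\to(a^2,b^2,c^2)/(a^2+b^2).
\ee
Apply it $j$ times without changing the basis, always combining two survivors
of the preceding round, and put $n=2^j$. The survivors have parameters
$(a^n,b^n,c^n)/(a^n+b^n)$. Their yield obeys $y_1=1$ and
\[
y_{2n}=y_n\,\frac{a^{2n}+b^{2n}}{2(a^n+b^n)^2},
\]
so that, by induction,
\be
y_n=\frac dn\,\frac{a^n+b^n}{a^n-b^n}.
\label{yield}
\ee

For $b>0$ we introduce
\be
\Lambda=\ln\frac ab=2\,{\rm artanh}\,d,\qquad
\theta=\frac{\ln(a/c)}{\Lambda},
\ee
together with $L=n\Lambda$ and $w=e^{-L}$. For $b=0$ we set
$\Lambda=\infty$. The yield and the fidelity of the survivors become
\be
y_n=d\Lambda\,\frac{\coth(L/2)}{L},\qquad
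F_n=\frac{1+w^{\theta}}{2(1+w)}.
\label{yF}
\ee

The BB84 statistics enter through the inequality $c^2>1/4\ge ab$, which says
that $0\le\theta<1/2$ whatever $\lambda_y$ Eve has chosen. Consequently
$F_n\ge(1+\sqrt w)/[2(1+w)]$. The right-hand side is at least $10/17$ when
$(4\sqrt w-1)(5\sqrt w-3)\le0$. In particular,
\be
F_n\ge\tfrac{10}{17}\quad\mbox{if}\quad1.03\le L\le2.77 .
\label{window}
\ee
If $d$ is not small, no purification is needed to reach this fidelity, since
\be
\lambda_0=\frac{a+c}2>\frac12+\frac d4 .
\label{larged}
\ee
Thus a fidelity bounded away from $1/2$ is always reached with a yield of
order $d^2$. This is the origin of the quadratic law.

To obtain the constant in Eq.~(\ref{R1}), note that
$c=a^{1-\theta}b^\theta\le(1-\theta)a+\theta b$, that is,
$2c-1\le(1-2\theta)d$. Termwise comparison bounds the series (\ref{series})
by $u\,{\rm artanh}(u)/(2\ln2)$. Since ${\rm artanh}$ is convex on $[0,1)$,
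it follows that
\be
1-h(c)\le(1-2\theta)^2\,\frac{d\Lambda}{4\ln2}.
\label{Ubound}
\ee

We also need three values of $W$. Starting from a Werner state, apply the
step (\ref{step}) repeatedly, each time moving the smallest weight to the
position $\lambda_y$, and finish by hashing. After $k$ steps with success
probabilities $P_i$ and final weights $\lambda'$, the yield is
$2^{-k}P_1\cdots P_k[1-H(\lambda')]$. Table~\ref{tab} lists this arithmetic.

\begin{table*}[t]
\caption{Lower bounds on the distillable entanglement of three Werner states,
from at most five applications of Eq.~(\ref{step}). The middle columns are
rounded, and the last column is rounded down.\label{tab}}
\begin{ruledtabular}
\begin{tabular}{llllr}
$F$ & success probabilities $P_i$ & final weights $\lambda'$ (ordered) &
$1-H(\lambda')$ & $W(F)\ge$\\
\hline
$0.70$ & $0.680,\ 0.640,\ 0.766$ &
$0.9344,\ 0.0418,\ 0.0119,\ 0.0119$ & $0.565$ & $0.023$\\
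$0.64$ & $0.635,\ 0.591,\ 0.674,\ 0.797$ &
$0.9167,\ 0.0668,\ 0.0100,\ 0.0065$ & $0.51$ & $0.006$\\
$10/17$ & $0.602,\ 0.557,\ 0.603,\ 0.686,\ 0.725$ &
$0.9088,\ 0.0536,\ 0.0260,\ 0.0116$ & $0.437$ & $0.0013$
\end{tabular}
\end{ruledtabular}
\end{table*}

Suppose first that $\Lambda>2.6$. Then $a>0.93$ and $\lambda_0>0.7$, so
$\cD(\lambda)\ge0.023>1/60$. Otherwise choose $n$ with $1.3\le L\le2.6$. On
this interval $4\ln2\,\coth(L/2)/L>1.23$. Since
$\cD(\lambda)\ge y_nW(F_n)$, Eqs.~(\ref{yF}) and (\ref{Ubound}) give
\be
\frac{\cD(\lambda)}{1-h(c)}\ge\frac{1.23\,W(F_n)}{(1-2\theta)^2}.
\label{ratio}
\ee

The fidelity $F_n$ decreases with $\theta$. Moreover, $1+w^\theta-2F(1+w)$ is
concave in $w$, so a bound $F_n\ge F$ need only be checked at $L=1.3$ and
$L=2.6$. At these two points $F_n$ exceeds $0.703$ and $0.756$ for
$\theta=0.18$, and it exceeds $0.642$ and $0.652$ for $\theta=0.35$. Using
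also Eq.~(\ref{window}), we can bound the right-hand side of
Eq.~(\ref{ratio}) from below by
\[
\begin{array}{ll}
1.23\times0.023 & \mbox{for }\theta\le0.18,\\
1.23\times0.006/0.64^2 & \mbox{for }0.18\le\theta\le0.35,\\
1.23\times0.0013/0.3^2 & \mbox{for }0.35\le\theta<0.5 .
\end{array}
\]
All three numbers exceed $1/60$. Hence $\cD(\lambda)\ge[1-h(c)]/60$ whenever
$c>1/2$. By Eq.~(\ref{reduction}), this completes the proof of
Eq.~(\ref{R1}).

For $\lambda_y=0$, which includes the attack $\rho_Q$, a better constant is
available. Here $a=c=\lambda_0$, and the survivors have entropy at most
$h(b')+b'$ with $b'=w/(1+w)$. Hashing them directly gives
\[
\cD(\lambda)\ge\frac{d\Lambda}{L}\,g(L),\quad
g(L)=1-(1+w)\log(1+w)+w\log w,
\]
whenever $g(L)\ge0$. The function $g$ is concave, because
$g'(L)=w\log(1+1/w)$ increases with $w$. Also $g(2)>0.40$ and $g(4)>0.86$, so
$g(L)\ge0.19L$ on $[2,4]$. If $\Lambda\le4$, we choose $L$ in this interval
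and apply Eq.~(\ref{Ubound}). If $\Lambda>4$, then $b<0.018$ and hashing
alone yields more than $0.85$. In both cases
\be
\cD(\lambda)\ge\tfrac12\,[1-h(\lambda_0)].
\label{rank3}
\ee
After relabeling, this holds for every entangled Bell-diagonal state of rank
at most three, with $\lambda_0$ its largest weight. It is within a factor of
two of the upper bound $1-h(\lambda_0)$ \cite{VPRK,Rains}.

\subsection{A finite number of pairs}

We now prove the upper bound in Eq.~(\ref{R2}). Let $M=\lfloor N/10\rfloor$.
The users twirl, permute and thin their pairs, with $N'=4M$. By
Eq.~(\ref{thin}) we may analyze the remaining steps on independent pairs with
arbitrary weights $\lambda$.

They first measure $M$ pairs in each of the three bases, and abort unless the
observed error rates satisfy $\hat e_x+\hat e_z\le1/2-\epsilon$. By
Hoeffding's inequality, all three estimates are accurate to $\epsilon/20$,
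except with probability $6e^{-M\epsilon^2/200}$. Assume that they are
accurate. Then any source with QBER at most $1/4-\epsilon$ passes the test,
and any source that passes has
\[
c\ge\tfrac12+0.9\epsilon,\qquad d\ge1.8\epsilon .
\]
The estimate $\hat d=1-2\hat e_y$ therefore satisfies $|\hat d-d|\le d/18$.

Next they take the least power of two $n$ with $n\hat d\ge0.55$, aborting if
$\hat d\le0$. If $n=1$, then $d>0.52$, and Eq.~(\ref{larged}) gives
$\lambda_0>10/17$. If $n\ge2$, then $d<0.583$ and $0.52<nd<1.17$. In this
range $2\le\Lambda/d<2.3$, so $1.04<L<2.7$ and Eq.~(\ref{window}) applies.
Furthermore $y_n\ge d/n>d^2/1.17$ by Eq.~(\ref{yield}). In either case
\be
F_n\ge\tfrac{10}{17},\qquad y_n\ge2\epsilon^2 .
\ee

Recurrence steps interleaved with conversions to Werner form drive any
fidelity above $1/2$ monotonically to one \cite{BBPSSW}. A fixed number $r$
of them therefore raises $10/17$ to at least $0.95$, and each has yield at
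least $1/4$. Let a pair at any stage be produced sequentially: make two pairs
of the preceding stage, attempt the step, and start again on failure. By
Wald's identity, the expected number of input pairs consumed by one final
pair is the inverse of the total yield. It is thus at most
$4^r/(2\epsilon^2)$.

The users divide their last $M$ pairs into $G$ groups of size
$\lceil4^r/\epsilon^2\rceil$ and run this procedure in each group. By
Markov's inequality, each group independently delivers a pair with
probability at least $1/2$. Given the record of successes and failures, the
delivered pairs are independent and have fidelity at least $0.95$. The users
keep $m=\lfloor G/4\rfloor$ of them. They abort if there are fewer, which has
probability at most $e^{-G/8}$.

Except with probability $e^{-m/200}$, at most $m/10$ of the kept pairs carry
an error. The number of such label strings is at most
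$2^{m[h(0.1)+0.1\log3]}\le2^{0.63m}$. Hashing down to $\lfloor m/4\rfloor$
pairs therefore fails with additional probability at most $2^{-0.12m}$. These
pairs are measured to give the key.

Once $N\epsilon^2$ exceeds an absolute constant, $m$ and $G$ are bounded
below by absolute multiples of $N\epsilon^2$. The thinning aborts with
probability at most $e^{-N/50}$. Thus the key length is proportional to
$N\epsilon^2$. Both the security parameter $2\sqrt\beta$ and the abort
probability on sources with QBER at most $1/4-\epsilon$ are exponentially
small in $N\epsilon^2$. This proves Eq.~(\ref{R2}).

\subsection{Small disturbances}

It remains to prove Eq.~(\ref{R3}). We again use the bits $(x_i,z_i)$ of
Sec.~\ref{basics}, for which $x_i=1$ with probability $b<1/2$. Group the
pairs into blocks of size $2^J$. A parity $v\cdot x$ of a block can be
learned in two ways \cite{BBPSSW,VV,HDD}.

The first is {\em breeding}, which acts on many blocks at once and does not
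disturb their labels. It consumes perfect pairs, at a rate per block equal to
the entropy of the parity given what is already known. It applies equally to
parities of $z$. Since $\cD(\lambda)>0$, the initial stock of perfect pairs
can be distilled from a vanishing fraction of the input and then reused.

The second is {\em direct measurement}, in which both users measure
$\bigotimes_iZ^{v_i}$ and compare their results. If the measured vectors $v$
span a space $V$, the block is locally equivalent to $2^J-\dim V$ Bell pairs.
Their labels depend on $z$ only through the coset $z+V$.

Regard the positions of a block as the leaves of a binary tree. Call a node
odd or even according to the parity of $x$ on its leaves. The users learn the
parity of the root by breeding and then descend level by level. At each node
they learn the parity of the left child, directly if the node is odd and by
breeding if it is even. At an odd node this parity is unbiased, by the
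symmetry between the two children. The one pair that the measurement costs
therefore equals the entropy of its outcome. By the chain rule, the whole
string $x$ is learned at an average cost of $h(b)$ per position.

Finally the users learn $z+V$ by breeding. Call a node {\em covered} if its
indicator vector lies in $V$. The bit $z_i$ of a covered leaf does not affect
the coset. Any other $z_i$ costs at most $h(\lambda_y/a)$ if $x_i=0$, and at
most one if $x_i=1$. Hence
\be
\cD(\lambda)\ge1-h(b)-a\,h(\lambda_y/a)-\Delta,
\label{tree}
\ee
where $\Delta$ is the expected fraction of leaves that are odd and not
covered.

The left child of an odd node is always covered, and both children are
covered if the node itself is. Follow an odd leaf upwards as long as the
nodes are odd, and let the last such node have $2^k$ leaves. This node is the
root, or else it has an odd sibling. Conversely, each such node leads to
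exactly one leaf through its odd descendants. That leaf is covered unless the
path turns right at all $k$ steps, which has probability $2^{-k}$. There are
$2^{-k}$ nodes of size $2^k$ per position, and each is odd with probability
$b_k\le\min(2^kb,1/2)$. Therefore
\[
\Delta\le\sum_{k<J}4^{-k}b_k^2+4^{-J}.
\]
At most $\log(1/b)$ values of $k$ satisfy $2^kb\le1/2$, and each contributes
at most $b^2$. The others contribute at most $4b^2/3$ in total. Letting
$J\to\infty$, we may take $\Delta=b^2[\log(1/b)+4/3]$ in Eq.~(\ref{tree}).

Put $p=1-c=b+2\lambda_y<1/2$, so that $\lambda_0=1-p+\lambda_y$. The sum
$h(b)+a\,h(\lambda_y/a)$ is the entropy of the distribution
$(\lambda_0,\lambda_y,b)$. Gibbs' inequality with the unnormalized reference
weights $1-p$, $p^2/(1-p)$ and $p$ bounds it by
\begin{align*}
&-\lambda_0\log(1-p)-\lambda_y\log\frac{p^2}{1-p}-b\log p\\
&\quad+\log\Big(1+\frac{p^2}{1-p}\Big)
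=h(p)+\log\Big(1+\frac{p^2}{1-p}\Big).
\end{align*}
The dependence on $\lambda_y$ has cancelled, and the last term is below
$3p^2$. Since $\Delta$ increases with $b$ and $b\le p$, we arrive at
\[
\cD(\lambda)\ge1-h(p)-p^2\,[\log(1/p)+5].
\]
The right-hand side decreases with $p$, and $p\le2Q$ on $\cP_Q$.
Equation~(\ref{reduction}) now gives Eq.~(\ref{R3}).

\section{Discussion and Conclusions}
\label{conclusions}

We have shown that $1-h(2Q)$ gives the optimal key rate of the
entanglement-based BB84 protocol to within a constant factor, wherever the
QBER certifies entanglement. It is exact to first order at small $Q$. Near
the threshold, Eq.~(\ref{R2}) fixes the number of pairs needed in its
dependence on $\epsilon$, $\ell$ and $\eta$ simultaneously. Its lower bound
uses only independent attacks, so coherent attacks can raise this number by
at most a constant factor.

The reason for the quadratic law can be seen in a single step. Let
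$\mu=2\lambda_0-1$, so that the relative entropy of entanglement is
proportional to $\mu^2$ near threshold. The step (\ref{step}) maps $\mu$ to
$\mu(1-2\lambda_y)/P$ with yield $P/2$. It therefore retains a fraction
$(1-2\lambda_y)^2/(2P)$ of $\mu^2$. A QBER below $25\%$ forces
$\lambda_y<\mu/2$, and this fraction is then $1-O(\mu)$. Eve can make
$\lambda_y$ large only by leaving more entanglement to the users. For a
Werner state at threshold the same fraction is $2/5$, so our argument does
not determine the corresponding exponent of the six-state protocol.

Two limitations should be stated. First, we have not found the exact function
$K(Q)$, and the constant $1/60$ is not optimized. Even operations that
preserve positivity of the partial transpose attain $1-h(\lambda_0)$ on an
entangled Bell-diagonal state only if one of its weights vanishes \cite{BP}.
An exact formula may therefore require a new upper bound.

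Second, our protocols act coherently on the pairs at both ends, and they
sample the $Y$ basis to choose the number of recurrence rounds, although only
the BB84 error rate is promised. They do not apply to classical processing of
the sifted bits, for which no key exists above $20\%$ \cite{SBE,MS,Shi}. The
exact order of the rate near that classical threshold is not addressed here.

\end{document}
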